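\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Sb{{\mathbf S}}
\newcommand\id{{\operatorname{id}}}
\newcommand\Imp{\operatorname{Im}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The S--transform for singular expectations]{On the S--transform over a Banach algebra when the expectation is not invertible}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The S--transform over a Banach algebra is extended to random variables whose
expectation is not invertible, under a condition on the first two moments.
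Dykema's twisted multiplicativity is proved in this generality, together with a converse.
Also, a two--sided transform is introduced which obeys a composition law for free
affine maps $s\mapsto v+xsz$, with no hypothesis on the moments.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Fix a unital complex Banach algebra $B$ and a $B$--valued Banach noncommutative
probability space $(A,E)$, as in~\cite{D06}.
Thus $B$ sits isometrically in the Banach algebra $A$, with the same unit, and
$E:A\to B$ is a bounded $B$--bimodule projection.
Two subalgebras containing $B$ are free if $E$ vanishes on every product of elements of
$\ker E$ taken alternately from them; this property passes to norm closures.
Elements are free if they lie in free subalgebras.
The symmetric moments of $a\in A$ are the terms of the series
\[
\Psi_a(w)=\sum_{n=1}^\infty E((wa)^n)\qquad(w\in B).
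\]

When $E(a)$ is invertible, the S--transform $S_a$ is the analytic function near $0\in B$
determined by
\begin{equation}\label{eq:Sdef}
\Psi_a\big((1+b)^{-1}bS_a(b)\big)=b.
\end{equation}
After work of Voiculescu~\cite{V87} for $B=\Cpx$ and of Aagaard~\cite{Aa} for commutative $B$,
Dykema~\cite[Theorem~1.1]{D06} proved that
\begin{equation}\label{eq:Dykema}
S_{xy}(b)=S_y(b)\,S_x\big(S_y(b)^{-1}bS_y(b)\big)
\end{equation}
if $x$ and $y$ are free and both $E(x)$ and $E(y)$ are invertible.
Further proofs and formal versions appear in~\cite{D07,Sk,EG,Sp,ER}.
All of them keep the invertibility hypothesis, without which $\Psi_a$ has a
singular derivative at $0$.

For $B=\Cpx$ the hypothesis has been relaxed.
Raj Rao and Speicher~\cite{RS} allowed one factor to have mean zero; its S--transform is then a
series in $\sqrt b$ with a pole.
Arizmendi~\cite{Ar} allowed several vanishing moments, and Arizmendi, Hasebe and
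Kitagawa~\cite{AHK} treated arbitrary measures on the line.
For general $B$, the closest work is that of Belinschi, Speicher, Treilhard and
Vargas~\cite{BSTV}.
They describe $\Psi_{xy}$ by subordination, and can drop invertibility when $B$ is finite
dimensional, but they do not extend the S--transform itself.
We know of no earlier extension of~\eqref{eq:Dykema} to singular expectations over a general $B$.

In this paper we give one.
The new feature, compared with the scalar case, is that $E(a)$ can be singular without being zero.
The S--transform then has a pole in some directions only, and these are recorded
by its residue. Put
\[
\eta_a(k)=E(aka)-E(a)kE(a)\qquad(k\in B).
\]

\begin{defi}\label{def:res}
An element $q\in B$ is a {\em residue} of $a\in A$ if, with $e=E(a)$ and $r=\eta_a(q)$,
\begin{enumerate}
\item[(R1)] $eq=qe=0$ and $qrq=q$;
\item[(R2)] $e+rqr$ is invertible in $B$;
\item[(R3)] the operator $k\mapsto k+q\eta_a(k)q$ on $B$ is invertible.
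\end{enumerate}
\end{defi}

If $E(a)$ is invertible, the only residue is $q=0$.
If $B=\Cpx$, $E(a)=0$ and $E(a^2)\ne0$, the residues are $\pm E(a^2)^{-1/2}$.
Over a matrix algebra, residues exist for every value of $E(a)$ and generic $\eta_a$.
They also exist for self--adjoint elements satisfying an indecomposability or flatness
condition.

To each residue $q$ of $a$, and each small $\zeta\in\Cpx\setminus\{0\}$, we attach an analytic
solution $S_a^\zeta$ of~\eqref{eq:Sdef} on a ball $\|b-\zeta^2\|<\eps|\zeta|^2$ in $B$, with
\[
S_a^\zeta(\zeta^2)=\zeta^{-1}q+O(1)\qquad(\zeta\to0).
\]
It determines the symmetric moments of $a$, and for $q=0$ it is a restriction of $S_a$.

\begin{thm}\label{thm:main}
Let $x,y\in A$ be free.
\begin{enumerate}
\item[(i)] Let $q_x$ and $q_y$ be residues of $x$ and $y$ with $q_yq_x=0$.
Then $xy$ has exactly one residue $q$ such that $E(y)q=q_x$ and $qE(x)=q_y$.
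For every sufficiently small $\zeta\ne0$, the S--transforms attached to these three
residues satisfy
\begin{equation}\label{eq:main}
S^\zeta_{xy}(b)=S^\zeta_y(b)\,S^\zeta_x\big(S^\zeta_y(b)^{-1}bS^\zeta_y(b)\big)
\end{equation}
for all $b$ in a neighborhood of $\zeta^2$ in $B$.
\item[(ii)] Suppose that one--sided inverses in $B$ are two--sided.
Then every residue of $xy$ arises from a pair $(q_x,q_y)$ as in~{\rm(i)}.
\end{enumerate}
\end{thm}

The case $q_x=q_y=0$ gives~\eqref{eq:Dykema}, by the identity theorem, and the case
$B=\Cpx$ gives the theorem of~\cite{RS} for bounded variables.
The condition $q_yq_x=0$ is automatic when one of the expectations is invertible, and it
can hold when neither is (Remark~\ref{rem:ex}).
Part~(ii) applies if $B$ is finite dimensional, commutative, or a C$^*$--algebra with a
faithful trace. For such $B$ it shows that the hypotheses of~(i) cannot be weakened:
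the formula holds whenever its left side is defined.

Some elements have no S--transform, because $\Psi_a$ is nowhere locally invertible.
Our second result has no hypothesis on moments, and it allows multiplication on both sides.
By an {\em affine map} we mean a triple $f=(v,x,z)\in A^3$, and we write
\[
f(s)=v+xsz,\qquad f^\sharp(p)=zp(1-vp)^{-1}x.
\]
If $g=(v',x',z')$, then $f\circ g=(v+xv'z,\,xx',\,z'z)$.
We call $f$ and $g$ free if $\{v,x,z\}$ and $\{v',x',z'\}$ lie in free subalgebras.
For $w,p,s\in B$ put
\begin{gather}
h_a(w)=E\big(a(1-wa)^{-1}\big)\,E\big((1-wa)^{-1}\big)^{-1},\label{eq:h}\\
K_f(p,s)=h_{f(s)}(p),\qquad K_f^\sharp(p,s)=h_{f^\sharp(p)}(s),\notag
\end{gather}
whenever the inverses exist.
If $A$ and $B$ are C$^*$--algebras and $E$ is positive, we speak of a
C$^*$--probability space. We then call $f$ self--adjoint if $v=v^*$ and $z=x^*$, and we set
\[
\Hc=\{a\in A\mid\Imp a\ge0\},\qquad
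\Dc_\rho=\{a\in A\mid a^*a\le2\rho\Imp a\},\qquad \Dc=\bigcup_{\rho>0}\Dc_\rho.
\]
The set $\Dc$ contains every element with positive invertible imaginary part.

\begin{thm}\label{thm:two}
Let $f$ and $g$ be free affine maps and let $p,s\in B$.
In each of the two cases below, the system
\begin{equation}\label{eq:junction}
\alpha=K_f^\sharp(p,\beta),\qquad\beta=K_g(\alpha,s)
\end{equation}
has exactly one solution $(\alpha,\beta)\in B\times B$ of the kind indicated, and
\begin{equation}\label{eq:comp}
K_{f\circ g}(p,s)=K_f(p,\beta),\qquad K^\sharp_{f\circ g}(p,s)=K_g^\sharp(\alpha,s).
\end{equation}
\begin{enumerate}
\item[(i)] The norm of $p$ is small enough, depending on a bound for $\|s\|$.
Here we require $\|\alpha\|\le C\|f^\sharp(p)\|$ and $\|\beta\|\le C\|g(s)\|$, where $C=1+2\|E\|$.
\item[(ii)] $(A,E)$ is a C$^*$--probability space, $f$ and $g$ are self--adjoint,
$p\in\Dc$ and $s\in\Hc$. Here we require $\alpha\in\Dc$ and $\beta\in\Hc$.
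Iterating~\eqref{eq:junction} from any $\beta\in\Hc\cap B$ converges in norm to the solution.
\end{enumerate}
\end{thm}

When the maps $p\mapsto E(zpx)$ and $p\mapsto E(z'px')$ are invertible, part~(i) becomes an
identity $\Sb_{f\circ g}=\Sb_f\circ\Sb_g$ between analytic maps of $B\times B$
(Corollary~\ref{cor:transfer}).
Formula~\eqref{eq:Dykema} is the case $v=v'=0$, $z=z'=1$, and the twist comes from
composing the two maps.

Our proofs rest on subordination, which is due to Biane~\cite{Bi} and Voiculescu~\cite{V00}.
The function $h_a$ and the fixed point equations of~\S\ref{sec:mult} are those of~\cite{BSTV}.
We derive the form we need by factoring through centered resolvents, a device of
Haagerup~\cite{H}, and we claim no novelty for Lemmas~\ref{lem:sub} and~\ref{lem:prod}.
Subordination for $v+xyx^*$ over $\Cpx$ is treated in~\cite{LS} and~\cite{BKS}, and it is remarked
in~\cite{LS} that the method extends to the operator--valued setting.
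Linearization~\cite{BMS} gives another route to such distributions, and~\cite{BJN} contains a
diagrammatic multiplication law for non--Hermitian and centered variables.
What Theorem~\ref{thm:two} adds is the companion function $K^\sharp_f$, which turns
subordination into a closed composition law.
That law is a nonlinear analogue of Redheffer's star product~\cite{Re}.

In~\S\ref{sec:def} we construct $S_a^\zeta$, and in~\S\ref{sec:mult} we prove
Theorem~\ref{thm:main}.
Criteria for the existence of residues are given in~\S\ref{sec:exist}.
Theorem~\ref{thm:two} is proved in~\S\ref{sec:two}.

\section{The S--transform attached to a residue}
\label{sec:def}

We will often use the following fact.
If $\iota$ and $\pi$ are bounded operators between two Banach spaces, in opposite directions,
then $1+\iota\pi$ is invertible if and only if $1+\pi\iota$ is.
The same holds for two elements of a unital algebra.

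For $a,w\in A$ with $1-wa$ invertible, write
\[
\Lambda(a,w)=a(1-wa)^{-1}=(1-aw)^{-1}a.
\]
For $w\in B$ put $\Phi_a(w)=E(\Lambda(a,w))$.
Since $E((1-wa)^{-1})=1+w\Phi_a(w)$, definition~\eqref{eq:h} reads
\begin{equation}\label{eq:hPhi}
h_a(w)=\Phi_a(w)\big(1+w\Phi_a(w)\big)^{-1}=\big(1+\Phi_a(w)w\big)^{-1}\Phi_a(w).
\end{equation}
In particular, $h_a(w)$ is determined by $w$ and $\Phi_a(w)$.
From~\eqref{eq:hPhi} we get, for $c\in B$,
\begin{gather}
1+\Psi_a(w)=\big(1-wh_a(w)\big)^{-1},\label{eq:Psih}\\
h_{ca}(w)=c\,h_a(wc),\qquad h_{ac}(w)=h_a(cw)\,c,\label{eq:hcov}\\
h_a(w)=E(a)+\eta_a(w)+O(\|w\|^2).\label{eq:hexp}
\end{gather}
Let $C=1+2\|E\|$.

\begin{lemma}\label{lem:bound}
On the set where $C\|a\|\,\|w\|<1$, the function $h_a(w)$ is defined, is analytic in $(a,w)$,
and satisfies $\|h_a(w)\|\le C\|a\|$.
\end{lemma}
\begin{proof}
Let $\kappa=\|E\|$ and $t=\|a\|\,\|w\|$.
Then $\|\Phi_a(w)\|\le\kappa\|a\|/(1-t)$ and $\|w\Phi_a(w)\|\le\kappa t/(1-t)<1/2$.
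Expanding~\eqref{eq:hPhi} in a geometric series gives
$\|h_a(w)\|\le\kappa\|a\|/(1-(1+\kappa)t)\le C\|a\|$.
\end{proof}

\begin{defi}
Let $b\in B$ with $1+b$ invertible.
An invertible $\sigma\in B$ is an {\em S--value of $a$ at $b$} if $w=(1+b)^{-1}b\sigma$
satisfies $C\|a\|\,\|w\|<1$ and $h_a(w)=\sigma^{-1}$.
A {\em simple family} for $a$ is an analytic $B$--valued function $\Sigma$ on a punctured disc
about $0\in\Cpx$, with at most a simple pole at $0$, such that each $\Sigma(\zeta)$ is an
S--value of $a$ at $\zeta^2$.
\end{defi}

By~\eqref{eq:Psih}, an S--value satisfies $\Psi_a(w)=b$.
Conversely, if $C\|a\|\,\|w\|<1$ and $h_a(w)$ is invertible, then $h_a(w)^{-1}$ is an S--value
at $\Psi_a(w)$.
So if $E(a)$ is invertible, $S_a(b)$ is an S--value at $b$ for all small $b$.
The next lemma shows that (R1) and (R2) are forced by the existence of a simple pole.

\begin{lemma}\label{lem:nec}
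Let $\Sigma(\zeta)=\zeta^{-1}q+\sigma+O(\zeta)$ be a simple family for $a$, and put $e=E(a)$
and $r=\eta_a(q)$. Then $\Sigma(\zeta)^{-1}=e+\zeta r+O(\zeta^2)$,
\begin{equation}\label{eq:unit}
e\sigma+rq=1=\sigma e+qr,
\end{equation}
and $q$ satisfies {\rm(R1)} and {\rm(R2)}.
\end{lemma}
\begin{proof}
We have $\zeta^2(1+\zeta^2)^{-1}\Sigma(\zeta)=\zeta q+O(\zeta^2)$, so the first claim follows
from~\eqref{eq:hexp}.
The coefficients of $\zeta^{-1}$ and $\zeta^0$ in $\Sigma^{-1}\Sigma=1=\Sigma\Sigma^{-1}$ give
$eq=qe=0$ and~\eqref{eq:unit}.
Hence $qrq=q(1-e\sigma)=q$.
These relations yield
\[
(e+rqr)\big(q+(1-qr)\sigma\big)=1=\big(q+\sigma(1-rq)\big)(e+rqr).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:S}
Let $q$ be a residue of $a$.
There are $\eps>0$ and an analytic $B$--valued function $G(\zeta,c)$, defined for
$|\zeta|<\eps$ and $c\in B$ with $\|c-1\|<\eps$, such that $G(0,1)=q$ and the functions
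\[
S_a^\zeta(\zeta^2c)=\zeta^{-1}G(\zeta,c)\qquad(0<|\zeta|<\eps)
\]
have the following properties.
\begin{enumerate}
\item[(i)] For $b=\zeta^2c$, the element $S_a^\zeta(b)$ is an S--value of $a$ at $b$, and the
derivative of $\Psi_a$ at $(1+b)^{-1}bS_a^\zeta(b)$ is invertible.
\item[(ii)] Every simple family for $a$ of the form $\zeta^{-1}q+O(1)$ equals
$S_a^\zeta(\zeta^2)$ for small $\zeta$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $h=h_a$, $\eta=\eta_a$, $e=E(a)$, $r=\eta(q)$ and $P=rq$.
By (R1) we have $P^2=P$, $qP=q$ and $Pe=0$.
We look for the argument of $\Psi_a$ in the form $w=\xi D_\zeta$, where
\[
D_\zeta=\zeta P+\zeta^2(1-P).
\]
Put
\[
F(\zeta,\xi)=(1-P)\,h(\xi D_\zeta)+\zeta^{-1}P\,h(\xi D_\zeta).
\]
Since $Pe=0$, the function $F$ is analytic across $\zeta=0$, and by~\eqref{eq:hexp}
\[
F(0,\xi)=e+P\eta(\xi P).
\]
Moreover $D_\zeta h(w)=\zeta^2F(\zeta,\xi)$, so $wh(w)=\zeta^2\xi F(\zeta,\xi)$.
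By~\eqref{eq:Psih}, for small $\zeta\ne0$ the equation $\Psi_a(w)=\zeta^2c$ is therefore equivalent to
\begin{equation}\label{eq:blow}
\xi F(\zeta,\xi)=c(1+\zeta^2c)^{-1}.
\end{equation}

Let $F_0=e+rqr$ and, using (R2), let $\xi_0=F_0^{-1}$.
From $F_0q=P$ we get $\xi_0P=q$.
Hence $F(0,\xi_0)=e+Pr=F_0$, and $\xi_0$ solves~\eqref{eq:blow} at $(\zeta,c)=(0,1)$.
The derivative of $\xi\mapsto\xi F(0,\xi)$ at $\xi_0$ is
\[
k\mapsto kF_0+q\eta(kP)=(k+\iota\pi k)F_0,
\qquad\text{where }\pi k=kP,\quad\iota k=q\eta(k)\xi_0.
\]
As $\pi\iota k=q\eta(k)q$, this derivative is invertible by (R3).

The implicit function theorem now gives an analytic solution $\xi(\zeta,c)$
of~\eqref{eq:blow} near $(0,1)$, and it is the only solution near $\xi_0$.
Choose $\eps$ so small that, along this solution, $F$ and the derivative of $\xi F$ in $\xi$
are invertible and $C\|a\|\,\|\xi D_\zeta\|<1$. Set
\[
G(\zeta,c)=F(\zeta,\xi(\zeta,c))^{-1}\big(P+\zeta(1-P)\big).
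\]
Then $G(0,1)=\xi_0P=q$, and $h(w)^{-1}=\zeta^{-2}F^{-1}D_\zeta=\zeta^{-1}G$ for $\zeta\neq0$.
Since $\xi\mapsto\xi D_\zeta$ is a linear isomorphism, the derivative of $w\mapsto wh(w)$ at $w$
is invertible, and by~\eqref{eq:Psih} so is that of $\Psi_a$. This proves~(i).

For~(ii), let $\Sigma$ be such a family and put
$w(\zeta)=\zeta^2(1+\zeta^2)^{-1}\Sigma(\zeta)=\zeta q+O(\zeta^2)$.
Because $q(1-P)=0$, the function
\[
\xi(\zeta)=w(\zeta)D_\zeta^{-1}=\zeta^{-1}w(\zeta)P+\zeta^{-2}w(\zeta)(1-P)
\]
is analytic at $0$, and $\xi(0)P=q$.
It solves~\eqref{eq:blow} with $c=1$.
Since $F(0,\xi(0))=F_0$, we get $\xi(0)=\xi_0$.
So $\xi(\zeta)=\xi(\zeta,1)$ for small $\zeta$, and (ii) follows.
\end{proof}

We call $S_a^\zeta$ the {\em S--transform of $a$ attached to $q$}.
By~(i), the map $b\mapsto(1+b)^{-1}bS_a^\zeta(b)$ is a local inverse of $\Psi_a$.
Thus $S_a^\zeta$ determines $\Psi_a$ on a nonempty open set, and hence determines all symmetric moments.
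If $q=0$, then $E(a)$ is invertible by (R2), and $S_a^\zeta$ agrees with $S_a$ for small $\zeta$
because $\Psi_a$ is injective near $0$.

\section{Products of free elements}
\label{sec:mult}

Let $A_1$ and $A_2$ be free closed subalgebras of $A$ containing $B$.
We use the theorem of Earle and Hamilton~\cite{EH} in the following form.
An analytic map from an open ball in a Banach space into a smaller concentric closed ball has a
unique fixed point.
Its iterates converge to that point uniformly on the smaller ball, at a rate depending only on
the two radii.

\begin{lemma}\label{lem:sub}
Let $X\in A_1$ and $Y\in A_2$ satisfy $C^2\|X\|\,\|Y\|<1$.
There is exactly one pair $\alpha,\beta\in B$ with $\|\alpha\|\le C\|X\|$, $\|\beta\|\le C\|Y\|$ and
\begin{equation}\label{eq:ab}
\alpha=h_X(\beta),\qquad\beta=h_Y(\alpha).
\end{equation}
It depends analytically on $(X,Y)$, and $\beta$ is the limit of the iterates of $h_Y\circ h_X$
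at any point of norm at most $C\|Y\|$. Moreover,
\begin{align}
E\big(a\Lambda(Y,X)a'\big)&=E\big(a\Lambda(\beta,X)a'\big)&&(a,a'\in A_1),\label{eq:sub1}\\
E\big(a\Lambda(X,Y)a'\big)&=E\big(a\Lambda(\alpha,Y)a'\big)&&(a,a'\in A_2).\label{eq:sub2}
\end{align}
\end{lemma}
\begin{proof}
Choose $m>\|X\|$ and $n>\|Y\|$ with $C^2mn<1$.
By Lemma~\ref{lem:bound}, $h_Y\circ h_X$ maps the open ball of radius $1/(Cm)$ into the closed
ball of radius $Cn$, and this remains true for nearby $X$ and $Y$.
The Earle--Hamilton theorem and Lemma~\ref{lem:bound} give all the claims before~\eqref{eq:sub1}.

By symmetry it suffices to prove~\eqref{eq:sub1}.
If $X$ is replaced by $\theta X$, both sides are analytic in $\theta$ on a disc of radius
greater than $1$.
So we may assume that $\|X\|$, and with it $\|\alpha\|$, is as small as we wish. Put
\begin{gather*}
d=(1-\alpha\beta)^{-1},\qquad d'=(1-\beta\alpha)^{-1},\\
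U=(1-X\beta)^{-1}(X-\alpha)\in A_1,\qquad V=(Y-\beta)(1-\alpha Y)^{-1}\in A_2.
\end{gather*}
By~\eqref{eq:hPhi} and~\eqref{eq:ab}, $E(U)=E(V)=0$.
Expanding, and using $\beta d=d'\beta$ and $d\alpha=\alpha d'$, we find
\begin{align*}
1-XY&=(1-X\beta)\,d\,(1-\alpha Y)-(X-\alpha)\,d'\,(Y-\beta)\\
&=(1-X\beta)\,d\,(1-WV)(1-\alpha Y),
\end{align*}
where $W=d^{-1}Ud'$ is a small centered element of $A_1$.
Also $Y(1-\alpha Y)^{-1}=d'(\beta+V)$. Therefore
\[
\Lambda(Y,X)=d'(\beta+V)\sum_{j=0}^\infty(WV)^j\,d^{-1}(1-X\beta)^{-1}.
\]
The only term free of $V$ is $d'\beta d^{-1}(1-X\beta)^{-1}=\Lambda(\beta,X)$.
After multiplication by $a$ and $a'$, every other term has the form $a_1V(WV)^ja_2$ with
$a_1,a_2\in A_1$ and $j\ge0$.
Splitting $a_1$ and $a_2$ into their expectations and centered parts, we see from freeness
that such a term has expectation zero.
\end{proof}

For the rest of this section, $x\in A_1$ and $y\in A_2$, and we write $e_x=E(x)$ and $e_y=E(y)$.

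\begin{lemma}\label{lem:prod}
Suppose $w\in B$ and $C^2\|x\|\,\|y\|\,\|w\|<1$.
Let $(\alpha,\beta)$ be the pair given by Lemma~\ref{lem:sub} for $X=wx$ and $Y=y$, and put
$t_2=\beta$ and $t_1=h_x(t_2w)$.
Then $t_1$ and $t_2$ are analytic in $w$, and
\[
t_2=h_y(wt_1),\qquad h_{xy}(w)=t_1t_2.
\]
Consequently $E(xy)=e_xe_y$ and
\begin{equation}\label{eq:eta}
\eta_{xy}(k)=\eta_x(e_yk)e_y+e_x\eta_y(ke_x).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:hcov}, $\alpha=h_{wx}(\beta)=wt_1$, which gives the first identity.
By~\eqref{eq:sub1},
\[
\Phi_{xy}(w)=E(x\Lambda(Y,X))=E(x\Lambda(\beta,X))=\Phi_{x\beta}(w).
\]
Hence $h_{xy}(w)=h_{x\beta}(w)=t_1t_2$, again by~\eqref{eq:hcov}.
For the last claims, expand to first order in $w$ using~\eqref{eq:hexp}.
\end{proof}

The next statement is twisted multiplicativity at a single point. It needs no hypothesis on moments.

\begin{prop}\label{prop:point}
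Let $\sigma_y$ be an S--value of $y$ at $b$, and let $\sigma_x$ be an S--value of $x$ at
$b'=\sigma_y^{-1}b\sigma_y$.
Suppose that $w=(1+b)^{-1}b\sigma_y\sigma_x$ satisfies $C^2\|x\|\,\|y\|\,\|w\|<1$.
Then $\sigma_y\sigma_x$ is an S--value of $xy$ at $b$.
\end{prop}
\begin{proof}
Put $\alpha=(1+b)^{-1}b\sigma_y=w\sigma_x^{-1}$ and $\beta=\sigma_y^{-1}$.
Then $h_y(\alpha)=\beta$, and $\|\beta\|\le C\|y\|$ by Lemma~\ref{lem:bound}.
Since $\beta w=(1+b')^{-1}b'\sigma_x$, we have $h_x(\beta w)=\sigma_x^{-1}$.
So $h_{wx}(\beta)=\alpha$, and $\|\alpha\|\le C\|wx\|$.
Thus $(\alpha,\beta)$ is the pair in Lemma~\ref{lem:prod}, and
$h_{xy}(w)=\sigma_x^{-1}\sigma_y^{-1}$.
\end{proof}

\begin{lemma}\label{lem:R3}
Suppose $q,q_x,q_y\in B$ satisfy $e_yq=q_x$, $qe_x=q_y$ and $q_xe_x=0=e_yq_y$.
Then $q$ satisfies {\rm(R3)} for $xy$ if and only if $q_x$ and $q_y$ satisfy {\rm(R3)} for $x$
and $y$, respectively.
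\end{lemma}
\begin{proof}
Define $\pi:B\to B\oplus B$ and $\iota:B\oplus B\to B$ by
\[
\pi k=(e_yk,\,ke_x),\qquad\iota(k_1,k_2)=q\eta_x(k_1)q_x+q_y\eta_y(k_2)q.
\]
By~\eqref{eq:eta}, $\iota\pi k=q\eta_{xy}(k)q$.
On the other hand,
\[
\pi\iota(k_1,k_2)=\big(q_x\eta_x(k_1)q_x,\;q_y\eta_y(k_2)q_y\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Put $\Sigma_x(\zeta)=S_x^\zeta(\zeta^2)$, $\Sigma_y(\zeta)=S_y^\zeta(\zeta^2)$ and
$\Sigma=\Sigma_y\Sigma_x$.
Since $q_yq_x=0$, the function $\Sigma$ has at most a simple pole; write
$\Sigma=\zeta^{-1}q+O(1)$.
In particular $\zeta^2\Sigma(\zeta)\to0$.
The scalar $\zeta^2$ is fixed by conjugation, so Proposition~\ref{prop:point} shows that $\Sigma$
is a simple family for $xy$.
By Lemma~\ref{lem:nec}, $q$ satisfies (R1) and (R2), and $\Sigma_x^{-1}\to e_x$ and
$\Sigma_y^{-1}\to e_y$ as $\zeta\to0$.
Comparing poles in $\Sigma_y^{-1}\Sigma=\Sigma_x$ and $\Sigma\Sigma_x^{-1}=\Sigma_y$ gives
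$e_yq=q_x$ and $qe_x=q_y$.
Lemma~\ref{lem:R3} now gives (R3), so $q$ is a residue of $xy$.
By Proposition~\ref{prop:S}(ii), \eqref{eq:main} holds at $b=\zeta^2$ for small $\zeta$.

Fix such a $\zeta$, and let $T(b)$ denote the right side of~\eqref{eq:main}.
For $b$ near $\zeta^2$, the element $S_y^\zeta(b)^{-1}bS_y^\zeta(b)$ is also near $\zeta^2$.
So $T(b)$ is defined, and it is an S--value of $xy$ at $b$ by Proposition~\ref{prop:point}.
Thus $(1+b)^{-1}bT(b)$ and $(1+b)^{-1}bS^\zeta_{xy}(b)$ are continuous right inverses of
$\Psi_{xy}$ that agree at $\zeta^2$.
By Proposition~\ref{prop:S}(i), $\Psi_{xy}$ is injective near their common value, so they agree
near $\zeta^2$.
Applying $h_{xy}$ yields~\eqref{eq:main}.

It remains to prove that $q$ is unique. Put $r_x=\eta_x(q_x)$ and $r_y=\eta_y(q_y)$.
For any residue $q'$ of $xy$ with $e_yq'=q_x$ and $q'e_x=q_y$, (R1) and~\eqref{eq:eta} give
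\[
q'=q'r_xq_x+q_yr_yq'.
\]
Hence $\delta=q-q'$ satisfies $\delta=\delta r_xq_x+q_yr_y\delta$.
Also $\delta e_x=0=e_y\delta$.
Identity~\eqref{eq:unit}, applied to $\Sigma_x$ and to $\Sigma_y$, then gives
$\delta r_xq_x=\delta=q_yr_y\delta$.
So $\delta=2\delta$, and $\delta=0$.

(ii) Let $q$ be a residue of $xy$.
Put $\Sigma(\zeta)=S_{xy}^\zeta(\zeta^2)$, $u=\zeta^2(1+\zeta^2)^{-1}$ and $w=u\Sigma$.
Then $w$ is analytic in $\zeta$ and vanishes at $0$.
Lemma~\ref{lem:prod} gives analytic functions $t_1(\zeta)$ and $t_2(\zeta)$ with $t_1(0)=e_x$,
$t_2(0)=e_y$ and, for $\zeta\ne0$, $t_1t_2=\Sigma^{-1}$.
By the hypothesis on $B$, both $t_1$ and $t_2$ are invertible for $\zeta\ne0$.
Since $t_2w=ut_1^{-1}$ and $wt_1=ut_2^{-1}$, the functions
\[
t_1^{-1}=t_2\Sigma=\zeta^{-1}e_yq+O(1),\qquad t_2^{-1}=\Sigma t_1=\zeta^{-1}qe_x+O(1)
\]
are simple families for $x$ and $y$.
By Lemma~\ref{lem:nec}, $q_x=e_yq$ and $q_y=qe_x$ satisfy (R1) and (R2), and by
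Lemma~\ref{lem:R3} they satisfy (R3).
Finally, $q_yq_x=qE(xy)q=0$.
\end{proof}

\section{Existence of residues}
\label{sec:exist}

Definition~\ref{def:res} involves only the pair $(E(a),\eta_a)$, so it makes sense for any
$e\in B$ and any bounded linear map $\eta$ on $B$.

\begin{prop}
Let $B=M_n(\Cpx)$ and let $e\in B$ be arbitrary.
Then $(e,\eta)$ has a residue for every $\eta$ in a nonempty Zariski open set of linear maps on $B$.
\end{prop}
\begin{proof}
The set of $\eta$ for which a residue exists is the projection of a constructible set, so it is
constructible by Chevalley's theorem.
It suffices to show that it has a Euclidean interior point.
For invertible $g_1,g_2\in B$, conditions (R1)--(R3) are preserved by
\[
(e,\eta,q)\mapsto\big(g_1eg_2,\;g_1\eta(g_2\,\cdot\,g_1)g_2,\;g_2^{-1}qg_1^{-1}\big).
\]
We may therefore assume $e=1-P$ with $P$ idempotent.
For $\eta=\id$, the element $q=P$ is a residue.
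It solves the equation $P\eta(q)q=P$ in $PBP$, and the derivative of the left side in $q$ is $2\,\id$ there.
So this equation has a solution near $P$ for all $\eta$ near $\id$.
That solution satisfies (R1), and (R2) and (R3) are open conditions.
\end{proof}

For self--adjoint elements, finding a residue is a symmetric operator scaling problem.
Its solvability under condition~(a) below is in essence due to Gurvits~\cite{Gu};
see~\cite{Ka} for its role in the study of matrix--valued semicircular elements.
Condition~(b) is the flatness assumption of~\cite{AEK}.
We include proofs, since we also need (R3).

\begin{prop}\label{prop:sa}
Let $(A,E)$ be a C$^*$--probability space and let $a=a^*\in A$.
Suppose that $0$ is an isolated point of the spectrum of $E(a)$, with spectral projection $P$,
and put $B_0=PBP$. Assume one of the following.
\begin{enumerate}
\item[(a)] $B$ is finite dimensional, $A$ has a faithful trace $\tau=\tau\circ E$, and
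$QaQ'\ne0$ for all nonzero projections $Q,Q'\in B_0$ with $\tau(Q)+\tau(Q')\ge\tau(P)$.
\item[(b)] There are a state $\varphi$ on $B_0$ and $M>0$ such that
\[
M^{-1}\varphi(k)P\le PE(aka)P\le M\varphi(k)P\qquad(0\le k\in B_0).
\]
\end{enumerate}
Then $a$ has a residue that is a positive invertible element of $B_0$.
\end{prop}
\begin{proof}
Let $\eta_0(k)=PE(aka)P$ for $k\in B_0$.
We will find a positive invertible $q\in B_0$ with $\eta_0(q)=q^{-1}$ such that $\id+\tilde\eta$
is invertible on $B_0$, where
\[
\tilde\eta(k)=E(\tilde ak\tilde a),\qquad\tilde a=q^{1/2}aq^{1/2}.
\]
Note that then $\tilde\eta(P)=P$.
Such a $q$ is a residue. Condition (R1) is clear.
With respect to $1=(1-P)+P$, the lower right corner of $e+rqr$ is $q^{-1}$ and its Schur
complement is $e$, which gives (R2).
The map $k\mapsto q\eta_a(k)q$ has range in $B_0$, and its restriction to $B_0$ is conjugate to
$\tilde\eta$, which gives (R3).

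Assume (a), and normalize $\tau(P)=1$.
By compactness there is $\delta>0$ with $\tau(QaQ'a)\ge\delta$ for all pairs $Q,Q'$ as in~(a).
Traces of projections take finitely many values.
So we can choose $\eps\in(0,1)$ such that nonzero projections in $B_0$ have trace at least $\eps$, and
such that $\tau(Q)+\tau(Q')\ge1-\eps$ implies $\tau(Q)+\tau(Q')\ge1$.
For positive invertible $k\in B_0$, let $N(k)=\tau(kaka)$ and let $\mu(t)$, $0<t\le1$, be the
decreasing eigenvalue function of $k$, with extreme values $\mu_+\ge\mu_-$.
We have $k\ge\mu(t)Q_t$ for a projection $Q_t$ of trace at least $t$. Hence
\[
\delta\mu(t)\mu(t')\le N(k)\qquad(t+t'\ge1-\eps),
\]
and in particular $\delta\mu_+\mu_-\le N(k)$.
Since $\mu=\mu_-$ on $(1-\eps,1]$,
\begin{align*}
2\tau(\log k)&=\int_0^{1-\eps}\log\big(\mu(t)\mu(1-\eps-t)\big)\,dt+2\eps\log\mu_-\\
&\le\log\big(N(k)/\delta\big)-\eps\log(\mu_+/\mu_-).
\end{align*}
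On a sublevel set of $J(k)=N(k)-2\tau(\log k)$, the quantities $N(k)$, $1/N(k)$ and
$\mu_+/\mu_-$ are therefore bounded.
As $\delta\mu_+\mu_-\le N(k)\le\|a\|^2\mu_+^2$, the sublevel sets are compact.
So $J$ has a minimizer $q$, and differentiating gives $\eta_0(q)=q^{-1}$.

If $\id+\tilde\eta$ is not invertible, there is a nonzero $k=k^*\in B_0$ with $\tilde\eta(k)=-k$. Then
\[
\tau\big((k\tilde a+\tilde ak)^2\big)=2\tau(k^2)+2\tau(k\tilde\eta(k))=0,
\]
so $k\tilde a=-\tilde ak$.
The support projections $Q_\pm$ of the positive and negative parts of $k$ thus satisfy
$Q_+\tilde a=\tilde aQ_-$.
It follows that $Q_+\tilde a(P-Q_-)=0$ and
\[
\tau(Q_+)=\tau(Q_+\tilde a^2)=\tau(\tilde aQ_-\tilde a)=\tau(Q_-)>0.
\]
The range projections $Q$ of $q^{1/2}Q_+$ and $Q'$ of $q^{1/2}(P-Q_-)$ are nonzero, their
traces add up to $1$, and $QaQ'=0$. This contradicts~(a).

Assume (b). Hilbert's projective metric is complete on the rays of positive invertible
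elements of $B_0$, and inversion is an isometry for it.
By Birkhoff's theorem, a positive linear map that sends these rays into a set of finite
diameter is a strict contraction (see~\cite{Bk,Nu}).
By~(b) this applies to $\eta_0$.
So $k\mapsto\eta_0(k)^{-1}$ fixes a ray, and after rescaling we get $q$ with $\eta_0(q)=q^{-1}$.
The lower bound in~(b) provides a nonzero positive functional $\phi$ such that
$\tilde\eta-\phi(\cdot)P$ is a positive map. This map has norm $1-\phi(P)<1$.
Hence $\id+\tilde\eta$ is invertible on $B_0/\Cpx P$.
It acts on $\Cpx P$ as multiplication by $2$, so it is invertible on $B_0$.
\end{proof}

\begin{remark}\label{rem:ex}
For residues given by Proposition~\ref{prop:sa}, the condition $q_yq_x=0$ says that the kernel
projections $P_x$ and $P_y$ of $E(x)$ and $E(y)$ are orthogonal.
For example, let $B=\Cpx^2$ in the tracial setting of~(a), and let $x$ and $y$ be free and
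self--adjoint with $E(x)=(1,0)$ and $E(y)=(0,1)$.
Theorem~\ref{thm:main} applies as soon as $P_xxP_x\ne0$ and $P_yyP_y\ne0$.
Here neither expectation is invertible, and $E(xy)=0$.
\end{remark}

\begin{remark}
Some hypothesis is needed for an S--transform to exist.
Let $A=M_2(\Cpx)$, let $E$ be the projection onto the diagonal, and let $a=e_{12}+e_{21}$.
Then $\Psi_a(w)=w_1w_2(1-w_1w_2)^{-1}\cdot1$, which is nowhere locally invertible.
The element $q=1$ satisfies (R1) and (R2) but not (R3).
The example also shows that $\ge$ cannot be replaced by $>$ in condition~(a).
We do not treat the existence of S--transforms with poles of higher order, as in~\cite{Ar},
although Proposition~\ref{prop:point} applies to them.
\end{remark}

\section{Composition of free affine maps}
\label{sec:two}

\begin{lemma}\label{lem:alg}
Let $f=(v,x,z)$, let $p,s\in A$, and suppose $1-vp$ and $1-f(s)p$ are invertible. Then
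\begin{align}
\Lambda(f^\sharp(p),s)&=z\,\Lambda(p,f(s))\,x,\label{eq:I1}\\
\Lambda(f(s),p)&=\Lambda(v,p)+(1-vp)^{-1}x\,\Lambda(s,f^\sharp(p))\,z(1-pv)^{-1}.\label{eq:I2}
\end{align}
In particular, $(f\circ g)^\sharp(p)=g^\sharp(f^\sharp(p))$ when $1-vp$ and $1-f(v')p$ are
invertible, where $g=(v',x',z')$.
\end{lemma}
\begin{proof}
Put $\tilde p=\Lambda(p,v)$, so that $f^\sharp(p)=z\tilde px$. We have
\[
1-f(s)p=(1-xsz\tilde p)(1-vp),\qquad 1-pf(s)=(1-pv)(1-\tilde pxsz).
\]
The first factorization gives
\[
z\Lambda(p,f(s))x=z\tilde p(1-xsz\tilde p)^{-1}x=z\tilde px(1-sz\tilde px)^{-1},
\]
which is~\eqref{eq:I1}. The second gives
\begin{align*}
\Lambda(f(s),p)-\Lambda(v,p)&=(1-vp)^{-1}xsz\,(1-pf(s))^{-1}\\
&=(1-vp)^{-1}xs(1-z\tilde pxs)^{-1}z(1-pv)^{-1},
\end{align*}
which is~\eqref{eq:I2}.
For the last claim, take $s=v'$ in~\eqref{eq:I1} and multiply by $z'$ on the left and $x'$ on the right.
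\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
Let the entries of $f$ and $g=(v',x',z')$ lie in free closed subalgebras $A_1$ and $A_2$.
Put $X=f^\sharp(p)\in A_1$ and $Y=g(s)\in A_2$.
Then~\eqref{eq:junction} is the system~\eqref{eq:ab}.
As $p\to0$ we have $X\to0$, so Lemma~\ref{lem:sub} applies.
Moreover $\alpha\to0$ and $\beta$ stays bounded, so all the expressions below are defined.

Apply~\eqref{eq:I2} to $f$, first with $Y$ and then with $\beta$ in place of $s$.
By~\eqref{eq:sub1},
\[
\Phi_{f(Y)}(p)=\Phi_{f(\beta)}(p).
\]
Apply~\eqref{eq:I1} to $g$, first with $X$ and then with $\alpha$ in place of $p$.
By~\eqref{eq:sub2},
\[
\Phi_{g^\sharp(X)}(s)=E\big(z'\Lambda(X,Y)x'\big)=E\big(z'\Lambda(\alpha,Y)x'\big)
=\Phi_{g^\sharp(\alpha)}(s).
\]
Since $f(Y)=(f\circ g)(s)$ and $g^\sharp(X)=(f\circ g)^\sharp(p)$, these two identities
and~\eqref{eq:hPhi} give~\eqref{eq:comp}.
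\end{proof}

The derivative of $K_f^\sharp(p,s)$ in $p$ at $p=0$ is the operator $L_f:p\mapsto E(zpx)$ on $B$.
If $L_f$ is invertible, the inverse function theorem shows that
\[
\Sb_f\big(K_f^\sharp(p,s),\,s\big)=\big(p,\,K_f(p,s)\big)
\]
defines an analytic germ $\Sb_f$ at every point $(0,s)$ of $B\times B$.
This does not require $E(x)$ or $E(z)$ to be invertible.

\begin{cor}\label{cor:transfer}
If $f$ and $g$ are free and $L_f$ and $L_g$ are invertible, then $L_{f\circ g}$ is invertible and
$\Sb_{f\circ g}=\Sb_f\circ\Sb_g$.
\end{cor}
\begin{proof}
Freeness gives $L_{f\circ g}=L_g\circ L_f$.
By~\eqref{eq:junction} and~\eqref{eq:comp}, $\Sb_g$ sends $(K^\sharp_{f\circ g}(p,s),s)$ to
$(\alpha,\beta)$, and $\Sb_f$ sends $(\alpha,\beta)$ to $(p,K_{f\circ g}(p,s))$.
\end{proof}

\begin{remark}
For $f=(0,x,1)$, formula~\eqref{eq:hcov} gives $K_f(p,s)=h_x(sp)s$ and
$K_f^\sharp(p,s)=p\,h_x(sp)$.
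The operator $L_f$ is invertible exactly when $E(x)$ is, and then
\[
\Sb_f(p,s)=\big(pS_x(b),\;S_x(b)^{-1}s\big),\qquad b=sp(1-sp)^{-1}.
\]
This map conjugates $sp$, and hence $b$, by $S_x(b)$.
Composing two such maps at $s=1$ gives~\eqref{eq:Dykema}.
\end{remark}

From now on, $(A,E)$ is a C$^*$--probability space.

\begin{lemma}\label{lem:Cstar}
Lemma~\ref{lem:bound}, and hence Lemma~\ref{lem:sub}, holds with $C=1$.
Moreover, $h_a(w)\in\Hc$ whenever it is defined and $a,w\in\Hc$.
\end{lemma}
\begin{proof}
Suppose $t=h_a(w)$ is defined, and put $\psi=(1-wa)^{-1}(1-wt)$ and $\delta=a\psi-t$.
By~\eqref{eq:hPhi}, $E(\delta)=0$, and clearly $\psi=1+w\delta$. Hence
\begin{gather*}
E(\psi^*a\psi)=t+E(\delta^*w^*\delta),\\
E(\psi^*a^*a\psi)=t^*t+E(\delta^*\delta),\qquad E(\psi^*\psi)=1+E(\delta^*w^*w\delta).
\end{gather*}
The first identity gives
$\Imp t=E(\psi^*(\Imp a)\psi)+E(\delta^*(\Imp w)\delta)$, which proves the last claim.
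If $\|a\|\,\|w\|<1$, then $\operatorname{Re}(1-wa)^{-1}\ge1/2$, so $t$ is defined.
The other two identities then give
\[
t^*t+E(\delta^*\delta)\le\|a\|^2\big(1+\|w\|^2E(\delta^*\delta)\big),
\]
so $\|t\|\le\|a\|$.
The proof of Lemma~\ref{lem:sub} used only Lemma~\ref{lem:bound} and $C\ge1$.
\end{proof}

Fix $\rho>0$. For $X\in\Dc_\rho$ and $Y\in\Hc$ put
\[
\check X=X-i\rho,\qquad\hat Y=Y(1-i\rho Y)^{-1}.
\]
The inverse exists because $\operatorname{Re}(1-i\rho Y)\ge1$.
The condition $X\in\Dc_\rho$ is equivalent to $\|\check X\|\le\rho$.
From $(1-i\rho Y)^*(1-i\rho Y)\ge1+\rho^2Y^*Y$ we get $\|\hat Y\|<1/\rho$. Also
\begin{equation}\label{eq:fact}
1-XY=(1-\check X\hat Y)(1-i\rho Y),\qquad1-YX=(1-i\rho Y)(1-\hat Y\check X).
\end{equation}
In particular, $1-XY$ is invertible for all $X\in\Dc$ and $Y\in\Hc$.

\begin{lemma}\label{lem:mob}
Let $X\in\Dc_\rho$, $Y\in\Hc$, $\alpha\in\Dc_\rho\cap B$ and $\beta\in\Hc\cap B$.
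Then $h_X(\beta)$ is defined and lies in $\Dc_\rho$, $h_Y(\alpha)$ is defined and lies in $\Hc$, and
\[
h_X(\beta)-i\rho=h_{\check X}(\hat\beta),\qquad\widehat{h_Y(\alpha)}=h_{\hat Y}(\check\alpha).
\]
\end{lemma}
\begin{proof}
Let $t=h_{\check X}(\hat\beta)$ and $M=E((1-\hat\beta\check X)^{-1})$. By~\eqref{eq:fact},
\[
E((1-\beta X)^{-1})=M(1-i\rho\beta)^{-1},\qquad\Phi_X(\beta)=(t+i\rho)M(1-i\rho\beta)^{-1}.
\]
So $h_X(\beta)=t+i\rho$, and $\|t\|\le\rho$ by Lemma~\ref{lem:Cstar}.

Now let $t=h_{\hat Y}(\check\alpha)$ and $M=E((1-\check\alpha\hat Y)^{-1})$.
By~\eqref{eq:fact} and the identity $(1-i\rho Y)^{-1}=1+i\rho\hat Y$,
\[
E((1-\alpha Y)^{-1})=(1+i\rho t)M,\qquad\Phi_Y(\alpha)=tM.
\]
Since $\|t\|\le\|\hat Y\|<1/\rho$, the element $h_Y(\alpha)$ is defined and equals
$t(1+i\rho t)^{-1}$.
It lies in $\Hc$ by Lemma~\ref{lem:Cstar}, and $\widehat{h_Y(\alpha)}=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(ii)]
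A self--adjoint $f=(v,x,x^*)$ maps $\Hc$ into $\Hc$. We claim that $f^\sharp$ maps $\Dc$ into $\Dc$.
For $p\in\Dc_\rho$, the element $\tilde p=p(1-vp)^{-1}$ satisfies
\[
\Imp\tilde p=\big((1-vp)^{-1}\big)^*(\Imp p)(1-vp)^{-1},
\]
so $\tilde p\in\Dc_\rho$.
Therefore $(x^*\tilde px)^*(x^*\tilde px)\le2\rho\|x\|^2\Imp(x^*\tilde px)$, which proves the claim.
By Lemma~\ref{lem:mob}, $K_f$ and $K_f^\sharp$ are defined on $(\Dc\cap B)\times(\Hc\cap B)$,
with values in $\Hc$ and $\Dc$, respectively.
The same holds for $g$ and $f\circ g$.

Let $A_1$ and $A_2$ be the C$^*$--algebras generated by $B$ together with the entries of $f$ and
of $g$, respectively. They are free.
Put $X=f^\sharp(p)\in A_1$ and $Y=g(s)\in A_2$, and choose $\rho$ with $X\in\Dc_\rho$.
As $\|\check X\|\,\|\hat Y\|<1$, Lemma~\ref{lem:sub} with $C=1$ gives a pair
$(\alpha_0,\beta_0)$ for $\check X$ and $\hat Y$.
Set $\alpha=\alpha_0+i\rho\in\Dc_\rho$ and $\beta=h_Y(\alpha)\in\Hc$.
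By Lemma~\ref{lem:mob}, $\hat\beta=\beta_0$ and $h_X(\beta)=\alpha$, so
$(\alpha,\beta)$ solves~\eqref{eq:junction}.
Conversely, any solution in $\Dc\times\Hc$ has $\alpha=h_X(\beta)\in\Dc_\rho$.
Lemmas~\ref{lem:mob} and~\ref{lem:Cstar} then show that
$(\check\alpha,\hat\beta)=(\alpha_0,\beta_0)$.
The same change of variables turns the iteration of~\eqref{eq:junction} into that of
Lemma~\ref{lem:sub}, so the iteration converges in norm.

Lemma~\ref{lem:alg}, applied to the affine map $(i\rho,1,1)$, gives
\begin{gather*}
\Lambda(Y,X)=\Lambda(\hat Y,\check X),\\
\Lambda(X,Y)=\Lambda(i\rho,Y)+(1-i\rho Y)^{-1}\Lambda(\check X,\hat Y)(1-i\rho Y)^{-1}.
\end{gather*}
The first identity also holds with $\beta$ in place of $Y$, and the second with $\alpha$ in place of $X$.
Hence~\eqref{eq:sub1} and~\eqref{eq:sub2} for $(\check X,\hat Y)$ imply the same identities for $(X,Y)$.
The second paragraph of the proof of part~(i) now applies unchanged.
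Indeed, each element that must be inverted for Lemma~\ref{lem:alg} is $1$ minus a product of an element of $\Dc$ and an
element of $\Hc$, in one order or the other, and is invertible by~\eqref{eq:fact}.
\end{proof}

\begin{remark}
If $f$ is self--adjoint, $s\in\Hc\cap B$ and $\Imp b$ is negative and invertible, then
\[
E\big((b-f(s))^{-1}\big)=\big(b-K_f(b^{-1},s)\big)^{-1}.
\]
Let $y=y^*$ and the pairs $\{x_j,x_j^*\}$ be free.
Repeated use of Theorem~\ref{thm:two}(ii), with $(y,0,0)$ as the innermost map, then gives the
$B$--valued Cauchy transform of $x_1\cdots x_n\,y\,x_n^*\cdots x_1^*$ on the whole half--plane.
No element or expectation needs to be invertible, and $B$ may be infinite dimensional.
\end{remark}

\end{document}
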